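\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\va}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\pt}{\partial}
\newcommand{\ti}{\tilde}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{\textbf{A short proof of boundary layer formation for the radial chemotaxis-Navier-Stokes system with Robin boundary conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\sc Abstract} We give a short proof of Hou's theorem on boundary layers for radial solutions of a chemotaxis-Navier-Stokes system whose oxygen diffusion rate $\va$ tends to zero. For the Robin problem, two maximum principle arguments replace the entropy inequality and the hierarchy of higher order and weighted energy estimates. They also improve the rate of uniform convergence from $\va^{1/4}$ to $\va^{1/2}$ and show that the layer decays exponentially on the scale $\va^{1/2}$. The $H^2$ rate $\mathcal O(\va)$ that the same theorem asserts for the Neumann problem is false in general. We prove the sharp rate $\mathcal O(\va^{1/2})$ and determine exactly the data for which the asserted rate holds.

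\noindent{\sc MSC}: 35B25, 35B50, 35K57, 35Q92, 92C17

\noindent{\sc Keywords}: Chemotaxis, Robin boundary conditions, Boundary layers, Maximum principle
\end{quote}

\section{Introduction}
\textbf{Chemotaxis-Navier-Stokes model.}
Tuval et al.\ \cite{Tuval} described aerobic bacteria in a water drop by the system
\begin{equation}\label{cns}
\left\{\begin{aligned}
&w_t+\vec u\cdot\nabla w+\nabla\cdot(w\nabla c)=\Delta w,\\
&c_t+\vec u\cdot\nabla c+wc=\va\Delta c,\\
&\vec u_t+\vec u\cdot\nabla\vec u+\nabla p+w\nabla\phi=\Delta\vec u,\qquad \nabla\cdot\vec u=0.
\end{aligned}\right.
\end{equation}
The unknowns are the cell density $w$, the oxygen concentration $c$, the velocity $\vec u$ and the pressure $p$. The potential $\phi$ is given.

\medskip\noindent
\textbf{Physical boundary conditions.}
Following \cite{BT}, we impose zero flux on $w$, no slip on $\vec u$, and a Robin condition on $c$ with exchange rate $\ka\ge0$ and saturation level $\lambda>0$. A radial solution in the shell $\{x\in\mathbb R^n:0<a<|x|<b\}$ has $\vec u=0$. With $r=|x|$, $m=n-1$ and $\Delta y=r^{-m}(r^my_r)_r$, the problem becomes
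\begin{equation}\label{e1}
\left\{\begin{aligned}
&w_t=r^{-m}\big[r^m(w_r-wc_r)\big]_r,\qquad c_t=\va\Delta c-wc,\qquad a<r<b,\ t>0,\\
&(w,c)(r,0)=(w_0,c_0)(r),
\end{aligned}\right.
\end{equation}
with the following conditions at $r=a,b$:
\begin{equation}\label{e2}
w_r-wc_r=0,\qquad\text{and, if }\va>0,\qquad \pt_\nu c=\ka(\lambda-c).
\end{equation}
Here $\pt_\nu=-\pt_r$ at $a$ and $\pt_\nu=\pt_r$ at $b$.

\medskip\noindent
\textbf{Boundary layer formation.}
The Robin condition is lost at $\va=0$, and Hou \cite[Theorem 2.2]{Hou} proved that this creates a boundary layer in $w_r$ and $c_r$. The proof takes thirteen lemmas. It proceeds from an entropy inequality with boundary terms to energy estimates up to third order, and then to energy estimates, with and without weights, for the difference of solutions. We know of no other proof. Related work treats logarithmic sensitivity \cite{HWZ}, Dirichlet data for the oxygen \cite{CHW,HW}, and layers in the presence of a moving fluid \cite{Hou2,LSW}.

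Our proof rests on two observations. First, if $M$ is a weighted antiderivative of $w$, then $w_r$ cancels from the equation for $(1-\va)c_r+cM$. The maximum principle and conservation of mass then bound $c_r$ uniformly for small $\va$. Second, in terms of $v=we^{-c}$ the layer in $c_r$ is dominated by an explicit barrier. In the equation for the error in $v$, this layer is multiplied by a function that vanishes on the boundary. One Gronwall argument therefore gives all the convergence estimates for $\ka>0$.

The tools come from earlier work. The substitution $v=we^{-c}$ is standard for non-diffusing signals \cite{FT,CPZ}. Antiderivatives of the density appear in \cite{JL} and, for the present equations, in \cite{CHW}. The cancellation is analogous to the effective velocity of compressible flow \cite{BD}; see \cite{PW} for a related device in chemotaxis. Barriers \cite{EJ} and semigroup estimates \cite{Henry,HoW} are classical. From \cite{Hou} we borrow the multiplier $c_{rt}$ in Lemma \ref{lw} and the idea of detecting the layer through ordinary differential equations on the boundary. No estimate of \cite{Hou} is used.

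Section 2 contains the statements. Section 3 proves the uniform estimates, and Section 4 the boundary layer theorem.

\section{Main Results}
\textbf{Notation.} We write $\|\cdot\|_p$ for the norm of $L^p=L^p((a,b),r^mdr)$, $\langle\cdot,\cdot\rangle$ for the inner product of $L^2$, and $d(r)=\min\{r-a,b-r\}$. We abbreviate $L^p(0,T;X)$ and $H^1(0,T;X)$ to $L^p_TX$ and $H^1_TX$, and set
\[
V^0=L^2,\qquad V^1=H^1,\qquad V^k=\{y\in H^k:\ y_r(a)=y_r(b)=0\}\quad(k=2,3).
\]
Constants $C$ depend only on $a,b,n,T,\ka,\lambda$ and on bounds for $\|w_0\|_{H^2}$ and $\|c_0\|_{H^3}$. If $\ka=0$, then $\lambda$ plays no role and we take $\lambda=1$.

Throughout, $0<T<\infty$, $0\le\va<1$, and the data satisfy the hypotheses of \cite[Theorem 2.2]{Hou}:
\begin{equation}\label{data}
\begin{gathered}
w_0\in H^2,\quad c_0\in H^3,\qquad w_0\ge0,\quad c_0>0\quad\text{on }[a,b],\\
w_{0r}-w_0c_{0r}=0,\qquad \pt_\nu c_0=\ka(\lambda-c_0)\quad\text{at }r=a,b.
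\end{gathered}
\end{equation}
That theorem concerns the solutions given by the following existence statement, which \cite{Hou} quotes from \cite[Theorem 1.1]{BT} and \cite[Theorem 4.1]{LM}. We use it only to define these solutions. It says nothing about their dependence on $\va$.

\begin{lemma}\label{lex}
For each $\va\geq 0$, problem \eqref{e1}-\eqref{e2} has a unique global classical solution $(w^\va,c^\va)$. It is continuous on $[a,b]\times[0,\infty)$, locally of class $C^{2+2\alpha,1+\alpha}$ on $[a,b]\times(0,\infty)$ for some $\alpha>0$, and satisfies $w^\va\ge0$, $c^\va>0$ in $(a,b)\times(0,\infty)$.
\end{lemma}

We put $v^\va=w^\va e^{-c^\va}$ and denote differences by a tilde:
\[
\ti w=w^\va-w^0,\qquad \ti c=c^\va-c^0,\qquad \ti v=v^\va-v^0.
\]

\begin{defin}[cf.\ \cite{FS,Hou}]\label{D1}
A positive function $\delta(\va)$ tending to $0$ with $\va$ is a BL-thickness if, as $\va\to0$, the norms of $\ti w,\ti c$ in $L^\infty_TC[a,b]$ and of $\ti w_r,\ti c_r$ in $L^\infty_TC[a+\delta,b-\delta]$ tend to $0$, while
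\begin{equation}\label{layer}
\liminf_{\va\to0}\|\ti w_r\|_{L^\infty_TC[a,b]}>0,\qquad
\liminf_{\va\to0}\|\ti c_r\|_{L^\infty_TC[a,b]}>0.
\end{equation}
\end{defin}

In place of the higher order bounds in the auxiliary Theorem 2.1 of \cite{Hou}, we need only the following.

\begin{theorem}\label{t1}
Assume \eqref{data}, with $\ka\ge0$.\\
(i) For $0\le\va<1$ and $0\le t\le T$,
\begin{equation}\label{unif}
\|w^\va\|_\infty+\|c^\va\|_\infty+\|c^\va_r\|_2+\va^{1/2}\|\Delta c^\va\|_2\le C.
\end{equation}
(ii) The limit solution satisfies
\begin{equation}\label{limit}
\|v^0\|_{L^\infty_TH^2}+\|v^0\|_{L^2_TH^3}+\|c^0\|_{L^\infty_TH^3}\le C.
\end{equation}
\end{theorem}

The main theorem reads as follows.

\begin{theorem}\label{t2}
Assume \eqref{data} and let $0<\va<1$.\\
(i) Let $\ka>0$. On $[a,b]\times[0,T]$,
\begin{equation}\label{point}
|\ti w|+|\ti c|\le C\va^{1/2},\qquad
|\ti w_r|+|\ti c_r|\le C\big(\va^{1/2}+e^{-d(r)/\sqrt\va}\big).
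\end{equation}
In particular, for $0<\delta\le(b-a)/2$,
\begin{equation}\label{old}
\begin{aligned}
\|\ti w\|_{L^\infty_TC[a,b]}+\|\ti c\|_{L^\infty_TC[a,b]}&\le C\va^{1/4},\\
\|\ti w_r\|_{L^\infty_TC[a+\delta,b-\delta]}+\|\ti c_r\|_{L^\infty_TC[a+\delta,b-\delta]}&<C\delta^{-1/2}\va^{1/4}.
\end{aligned}
\end{equation}
Moreover, \eqref{layer} holds if and only if
\begin{equation}\label{sc}
w^0(a,t)>0\quad\text{or}\quad w^0(b,t)>0\qquad\text{for some }t\in[0,T].
\end{equation}
In that case every $\delta(\va)$ with $\delta\to0$ and $\va^{1/2}/\delta\to0$ is a BL-thickness.\\
(ii) Let $\ka=0$. Then
\begin{equation}\label{neu}
\|\ti w\|_{L^\infty_TH^1}^2+\|\ti c\|_{L^\infty_TH^1}^2\le C\va^2,\qquad
\|\ti w\|_{L^\infty_TH^2}^2+\|\ti c\|_{L^\infty_TH^2}^2\le C\va.
\end{equation}
The stronger estimate
\begin{equation}\label{fast}
\|\ti w\|_{L^\infty_TH^2}^2+\|\ti c\|_{L^\infty_TH^2}^2\le C'\va^2
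\end{equation}
holds with some $C'$ independent of $\va$ if and only if $\Delta c_0\in V^2$. In that case $C'$ depends only on $\|c_0\|_{H^4}$ and the quantities allowed for $C$.
\end{theorem}

\begin{rem}\label{rfalse}
Part (i) contains \cite[Theorem 2.2(i)]{Hou}. Part (ii) of that theorem, in the arXiv version to which we refer, asserts \eqref{fast} for all data satisfying \eqref{data}. \emph{This assertion is false}, even for smooth data. Take
\[
w_0=0,\qquad c_0=1+(r-a)^3(b-r)^3 .
\]
Then $w^\va=0$, $c^0=c_0$, and $c^\va$ solves the Neumann problem for $c_t=\va\Delta c$. The functions $\ti c(T)/\va\in V^2$ converge in $L^2$ to $T\Delta c_0$. Under \eqref{fast} they would be bounded in $V^2$, which forces $\Delta c_0\in V^2$. But $(\Delta c_0)_r(a)=6(b-a)^3\ne0$. The slip is in the proof of \cite[Lemma 4.7]{Hou}, where the differential inequality for $\|\ti c_{rr}\|_2^2$ has a source of order $\va$ and is used to conclude a bound of order $\va^2$.

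With constants of the stated kind, the second bound in \eqref{neu} is sharp. Let $-\Delta e_j=\mu_je_j$ with $e_j\in V^2$, $\|e_j\|_2=1$ and $\mu_j\to\infty$. For large $j$ the data $w_0=0$, $c_0=1+\mu_j^{-3/2}e_j$ are admissible and bounded in $H^3$, and $\va=1/\mu_j$ gives $\|\Delta\ti c(T)\|_2^2=(1-e^{-T})^2\va$.
\end{rem}

\section{Proof of Theorem \ref{t1}}
From now on we omit the superscript $\va$. Let $f(c)=ce^c$. Since $w_r-wc_r=e^cv_r$, we have
\begin{equation}\label{ev}
v_t-\Delta v=c_rv_r-vc_t,\qquad c_t-\va\Delta c=-vf(c),\qquad v_r|_{r=a,b}=0,\qquad v(0)\in V^2.
\end{equation}

We recall three standard linear facts. Let $S_\ka(t)$ be the self-adjoint semigroup generated in $L^2$ by $\Delta$ with the boundary condition $\pt_\nu y+\ka y=0$. It preserves positivity, is contractive on $L^\infty$ and is bounded on $H^1$. For $0<t\le T$,
\begin{equation}\label{smooth}
\|S_\ka(t)y\|_\infty\le Ct^{-\frac14}\|y\|_2,\qquad
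\|S_\ka(t)y\|_{C^1}\le Ct^{-\frac34}\|y\|_2,\qquad
\|S_\ka(t)y\|_{H^1}\le Ct^{-\frac34}\|y\|_1 .
\end{equation}
The first two bounds follow from the spectral estimates $\|S_\ka(t)y\|_{H^k}\le Ct^{-k/2}\|y\|_2$, $k\le2$, and from $\|y\|_\infty^2\le C\|y\|_2\|y\|_{H^1}$. The third follows from the dual of the first and the case $k=1$.

Next, let $k\in\{1,2\}$ and $0<\sigma\le1$. If $y$ solves the Neumann problem for $y_t-\sigma\Delta y=G_1+G_2$, with $y(0)\in V^k$, $G_1\in L^2_TV^{k-1}$ and $G_2\in L^2_TV^k$, then $y\in C([0,T];V^k)$ and
\begin{equation}\label{energy}
\|y(t)\|_{H^k}^2+\sigma\int_0^t\|y\|_{H^{k+1}}^2ds\le C\|y(0)\|_{H^k}^2+C\int_0^t\big(\sigma^{-1}\|G_1\|_{H^{k-1}}^2+\|G_2\|_{H^k}^2\big)ds.
\end{equation}
Indeed, $V^j$ is the domain of $(1-\Delta)^{j/2}$, and one tests with $(1-\Delta)^ky$ on finite eigenfunction expansions.

Finally, for a bounded function $h\ge0$ on $[0,T]$ and a constant $A\geq 0$,
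\begin{equation}\label{gron}
h(t)\le A+C\int_0^t(t-s)^{-\frac34}h(s)\,ds\quad\text{for all }t\qquad\Longrightarrow\qquad h\le CA.
\end{equation}
To see this, multiply by $e^{-\gamma t}$ with $\gamma$ large and take the supremum.

Our computations are justified by linear regularity theory. For fixed $\va>0$ the solution is smooth for $t>0$, and
\begin{equation}\label{reg}
v,\,c\in C([0,T];H^2)\cap L^2_TH^3\cap H^1_TH^1 .
\end{equation}
Indeed, $wc$ is bounded, so the formula
\begin{equation}\label{duh}
c(t)-\lambda=S_\ka(\va t)(c_0-\lambda)-\int_0^tS_\ka(\va(t-s))(wc)(s)\,ds
\end{equation}
gives $c\in C([0,T];C^1)\cap H^1_TL^2$. The equation for $v$ then has a bounded drift and a source in $L^2_TL^2$, so $v\in L^2_TH^2\cap H^1_TL^2$. Hence $wc\in L^2_TH^1\cap H^1_TL^2$, which with \eqref{data} gives \eqref{reg} for $c$. Now $c_rv_r-vc_t\in L^2_TH^1$, which gives \eqref{reg} for $v$. We use \eqref{reg} only qualitatively.

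\begin{lemma}\label{lc}
For $0\le\va<1$ and $0\le t\le T$ we have $\|c\|_\infty+\|c_r\|_2\le C$. If $\va\le\frac12$, then also $\|c_r\|_\infty\le C$.
\end{lemma}

\begin{proof}
The maximum principle and the zero flux condition give
\[
0\le c\le\max\{\lambda,\|c_0\|_\infty\},\qquad \|w(t)\|_1=\|w_0\|_1 .
\]
For $\va>\frac12$, it follows from \eqref{duh} and \eqref{smooth} that $\|c_r\|_2\le C+C\int_0^t(t-s)^{-3/4}\|wc\|_1ds\le C$.

Let $\va\le\frac12$, and define
\[
M=r^{-m}\int_a^r\rho^mw(\rho,t)\,d\rho,\qquad z=(1-\va)c_r+cM,\qquad P=\pt_t-\va\Delta+\frac{\va m}{r^2}.
\]
Then $0\le M\le\bar M:=a^{-m}\|w_0\|_1$, and
\[
M_r=w-\frac mrM,\qquad M_t=w_r-wc_r,\qquad \Delta M-\frac m{r^2}M=w_r .
\]
Using these identities and the equation for $c$, we find
\begin{align*}
Pc_r&=-cw_r-wc_r,\\
P(cM)&=c\big[(1-\va)w_r-wc_r\big]-wcM-2\va c_r\Big(w-\frac mrM\Big).
\end{align*}
The terms containing $w_r$ cancel in $Pz$, leaving
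\begin{equation}\label{ez}
Pz=-w\big[z+(c+2\va)c_r\big]+\frac{2\va m}{r}Mc_r .
\end{equation}
The function $z$ is continuous on $[a,b]\times[0,T]$. For $\va>0$ this follows from \eqref{reg}. For $\va=0$, \eqref{ez} is the linear equation $z_t=-w[(1+c)z-c^2M]$, whose coefficients are continuous up to $t=0$. So $z$ and $c_r$ converge uniformly as $t\to0$, and the limit of $c_r$ must be $c_{0r}$.

Let $K=\sup cM\le C$ and $\gamma=1+4m\bar M/a$. Wherever $|z|>K$, the function $c_r$ has the sign of $z$ and $|c_r|\le4|z|$. Since $w\geq0$, \eqref{ez} gives $\sgn(z)Pz<\gamma|z|$ there. On the other hand, $\sgn(z)Pz\ge\gamma|z|$ at a positive maximum of $e^{-\gamma t}|z|$ with $t>0$, provided that $a<r<b$ or $\va=0$. The maximum is therefore attained where $|z|\le K$, or at $t=0$, or, if $\va>0$, at an endpoint, where $|c_r|=\ka|\lambda-c|\le C$. In each case $|z|\le C$ everywhere, and so $|c_r|\le C$.
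\end{proof}

\begin{lemma}\label{lw}
For $0\le\va<1$ and $0\le t\le T$ we have $\|w\|_\infty+\va\|\Delta c\|_2^2\le C$.
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(a,b)$, testing the equation for $w$ with $S_0(t-s)\varphi$ gives
\[
\langle w(t),\varphi\rangle=\langle S_0(t)w_0,\varphi\rangle+\int_0^t\big\langle (wc_r)(s),\pt_rS_0(t-s)\varphi\big\rangle\,ds .
\]
Take the supremum over $\|\varphi\|_1\le1$. By \eqref{smooth} and Lemma \ref{lc},
\[
\|w(t)\|_\infty\le\|w_0\|_\infty+C\int_0^t(t-s)^{-\frac34}\|w(s)\|_\infty ds,
\]
so $w\le C$ by \eqref{gron}. Testing with $w$ instead gives $\frac d{dt}\|w\|_2^2+\|w_r\|_2^2\le\|wc_r\|_2^2\le C$. Hence $\|(wc)_r\|_{L^2_TL^2}\le C$.

For $\va>0$, test $c_{rt}=\va(\Delta c)_r-(wc)_r$ with $c_{rt}$. At the endpoints $\va\Delta c=c_t+wc$ and $\pt_\nu c_t=-\ka c_t$, so
\[
\frac\va2\frac d{dt}\|\Delta c\|_2^2+\|c_{rt}\|_2^2=-\ka\sum_{r=a,b}r^m(c_t+wc)c_t-\langle(wc)_r,c_{rt}\rangle .
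\]
Since $-(c_t+wc)c_t\le(wc)^2/4\le C$, we get $\va\frac d{dt}\|\Delta c\|_2^2\le C+\|(wc)_r\|_2^2$. Integration in $t$ finishes the proof.
\end{proof}

\noindent\textbf{\emph{Proof of Theorem \ref{t1}.}}
Part (i) is contained in Lemmas \ref{lc} and \ref{lw}. For (ii), let $\Phi(x,\theta)$ solve $\Phi_\theta=-f(\Phi)$, $\Phi(x,0)=x$. This flow is smooth on $[0,\infty)^2$, and $\Phi_x>0$. For $\va=0$, \eqref{ev} becomes
\begin{equation}\label{flow}
v^0_t-\Delta v^0=N:=c^0_rv^0_r+(v^0)^2f(c^0),\qquad c^0=\Phi(c_0,\Theta),\qquad\Theta:=\int_0^tv^0ds .
\end{equation}
The functions $v^0$, $c^0$ and $c^0_r$ are bounded by $C$. Thus $v^0\in L^2_TH^2$ as before, and $\|N\|_2\le C\|v^0\|_{H^1}$. Estimate \eqref{energy} with $k=1$ and Gronwall's inequality give $\|v^0\|_{L^2_TH^2}\le C$. So $\Theta$, and with it $c^0$, is bounded in $L^\infty_TH^2$. It follows that $\|N\|_{H^1}\le C\|v^0\|_{H^2}$, and \eqref{energy} with $k=2$ bounds $v^0$ in $L^\infty_TH^2\cap L^2_TH^3$. So $\Theta$, and with it $c^0$, is bounded in $L^\infty_TH^3$.\hfill$\Box$

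\section{Proof of Theorem \ref{t2}}
Let $0<\va<1$. By \eqref{ev}, the differences satisfy
\begin{align}
&\ti v_t-\Delta\ti v=F,&&F:=c_r\ti v_r+v^0_r\ti c_r-v\ti c_t-c^0_t\ti v,\label{dv}\\
&\ti c_t=\va\Delta c-Q,&&Q:=vf(c)-v^0f(c^0).\label{dc}
\end{align}
They vanish at $t=0$, and $\ti v_r=0$ at $r=a,b$. Let
\[
\beta=\max\big\{|\ti c_r(p,t)|:\ p\in\{a,b\},\ 0\le t\le T\big\}.
\]
The Robin condition and Theorem \ref{t1} show that $\beta\le C$.

\begin{lemma}\label{lmain}
For $\ka\ge0$ we have, on $[a,b]\times[0,T]$,
\begin{equation}\label{main}
|\ti v|+|\ti v_r|+|\ti c|+|\ti w|+|\ti w_r-w^0\ti c_r|\le C\sqrt\va,\qquad
|\ti c_r|\le C\big(\sqrt\va+\beta e^{-d/\sqrt\va}\big).
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
X(t)=\|\ti v(t)\|_{C^1}+\|\ti c(t)\|_\infty,\qquad Y(t)=\sqrt\va+\int_0^tX\,ds .
\]
We first bound $\ti c_r$ in terms of $Y$. Differentiating \eqref{dc} gives
\[
\big(P+vf'(c)\big)\ti c_r=\va(\Delta c^0)_r-R,
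\]
where
\[
R=f(c)\ti v_r+\big[f(c)-f(c^0)\big]v^0_r+\big[vf'(c)-v^0f'(c^0)\big]c^0_r .
\]
By Theorem \ref{t1}, $|R|\le C_1X$ with $C_1\le C$. Define
\[
B=e^{(1+m/a)t}\big(e^{-(r-a)/\sqrt\va}+e^{-(b-r)/\sqrt\va}\big),\qquad
\psi=\va\int_0^tS_0(\va(t-s))\big|(\Delta c^0)_r(s)\big|\,ds .
\]
Then $B_t-\va\Delta B\ge0$, $B\ge1$ at the endpoints, and $\psi_t-\va\Delta\psi=\va|(\Delta c^0)_r|$. By \eqref{smooth} and \eqref{limit}, $0\le\psi\le C\va^{3/4}$. The zero order coefficient $\va m/r^2+vf'(c)$ is nonnegative, so the function $Z=\beta B+\psi+C_1\int_0^tX\,ds$ satisfies
\[
\big(P+vf'(c)\big)(\pm\ti c_r-Z)\le0 .
\]
Also $|\ti c_r|\le Z$ at $t=0$ and at $r=a,b$. Testing with $(\pm\ti c_r-Z)_+$ shows that $|\ti c_r|\le Z$ everywhere. Hence
\begin{equation}\label{bar}
|\ti c_r|\le C\big(Y+\beta e^{-d/\sqrt\va}\big).
\end{equation}

We now estimate $X$. Since $v^0_r$ vanishes at the endpoints and is bounded in $H^1$, we have $|v^0_r|\le Cd^{1/2}$. Both $\|e^{-d/\sqrt\va}\|_1$ and $\|d^{1/2}e^{-d/\sqrt\va}\|_2$ are at most $C\sqrt\va$, so \eqref{bar} gives
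\[
\|\ti c_r\|_1+\|v^0_r\ti c_r\|_2\le CY .
\]
By \eqref{dc} and \eqref{unif}, $\|\ti c_t\|_2\le C(\sqrt\va+X)$, and so $\|\ti c\|_2\le CY$. Consequently
\[
\|\ti c\|_\infty\le C\big(\|\ti c\|_2+\|\ti c_r\|_1\big)\le CY,\qquad \|F\|_2\le C(X+Y).
\]
Apply \eqref{smooth} to $\ti v(t)=\int_0^tS_0(t-s)F(s)\,ds$. As $Y$ is nondecreasing, we obtain
\[
X(t)\le CY(t)+C\int_0^t(t-s)^{-\frac34}X\,ds\le C\sqrt\va+C\int_0^t(t-s)^{-\frac34}X\,ds .
\]
By \eqref{gron}, $X+Y\le C\sqrt\va$. With \eqref{bar}, this proves the bounds for $\ti v$, $\ti v_r$, $\ti c$ and $\ti c_r$. In particular $v$ and $c$ are bounded in $C^1$. The two remaining bounds follow from $w=ve^c$ and
\[
\ti w_r-w^0\ti c_r=\big(e^cv_r-e^{c^0}v^0_r\big)+\ti wc_r .\qedhere
\]
\end{proof}

For $p\in\{a,b\}$, let $g(p,t)=\ka(\lambda-c^0)-\pt_\nu c^0$ be the defect of $c^0$ in the Robin condition.

\begin{lemma}\label{lg}
Let $\ka>0$. If \eqref{sc} fails, then $g\equiv0$. If \eqref{sc} holds, then $w^0g\ne0$ at some point $(p,t_1)\in\{a,b\}\times(0,T)$.
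\end{lemma}

\begin{proof}
By \eqref{data}, $g(p,0)=0$. Since $c^0_t=-w^0c^0$ and $\pt_\nu w^0=w^0\pt_\nu c^0$,
\[
g_t=w^0\big[\ka c^0+(1+c^0)\pt_\nu c^0\big].
\]
This proves the first claim. If \eqref{sc} holds, then for some endpoint $p$ we have $w^0(p,\cdot)>0$ on an open interval $J\subset(0,T)$. The function $c^0(p,t)=c_0(p)\exp(-\int_0^tw^0(p,s)\,ds)$ is strictly decreasing on $J$. If $g(p,\cdot)$ vanished on $J$, the formula for $g_t$ would give $c^0+(1+c^0)(\lambda-c^0)=0$ there. This is impossible, because a quadratic has at most two roots.
\end{proof}

The next two lemmas are needed only for $\ka=0$. In this case $c_0$ and $\Theta$ belong to $V^3$, so $c^0=\Phi(c_0,\Theta)\in V^3$ and $\ti c$ satisfies the Neumann condition. Note that $V^2$ is closed under products and smooth compositions, and that $\|y_r\eta_r\|_{V^2}\le C\|y\|_{V^3}\|\eta\|_{V^3}$ for $y,\eta\in V^3$.

\begin{lemma}\label{lneu}
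Let $\ka=0$. Then \eqref{neu} holds. If $\Delta c^0\in L^\infty_TV^2$, then \eqref{fast} holds with $C'=C(1+\|\Delta c^0\|_{L^\infty_TH^2}^2)$.
\end{lemma}

\begin{proof}
Let $E_k=\|\ti v\|_{H^k}^2+\|\ti c\|_{H^k}^2$ for $k=1,2$. The pair $y=(v,c)$ is bounded in $C^1$ by Lemma \ref{lmain}, and $y^0=(v^0,c^0)$ is bounded in $H^2$. For a smooth function $\Psi$, the first and second $r$-derivatives of $\Psi(y)-\Psi(y^0)$ are therefore bounded by
\[
C(|\ti y|+|\ti y_r|)\qquad\text{and}\qquad C\big((1+|y^0_{rr}|)|\ti y|+|\ti y_r|+|\ti y_{rr}|\big).
\]
Hence $\|Q\|_{H^k}^2+\|\ti w\|_{H^k}^2\le CE_k$. In the same way, writing $c_{rr}\ti v_r=\ti c_{rr}\ti v_r+c^0_{rr}\ti v_r$ and $\ti c_t=\va\Delta\ti c+\va\Delta c^0-Q$, we get
\begin{equation}\label{Fk}
\|F\|_{H^{k-1}}^2\le C\big(E_k+\|\ti c_t\|_{H^{k-1}}^2\big)\le C\big(E_k+\va^2\|\ti c\|_{H^{k+1}}^2+\va^2\big).
\end{equation}
Apply \eqref{energy} with $\sigma=\va$ to $\ti c_t-\va\Delta\ti c=\va\Delta c^0-Q$, noting that $Q\in V^2$. If $\Delta c^0\in L^\infty_TV^k$, which is always true for $k=1$, take the whole right side as $G_2$ and set $j=2$. For $k=2$ and general data, take $G_1=\va\Delta c^0$, $G_2=-Q$ and set $j=1$. In both cases
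\[
\|\ti c(t)\|_{H^k}^2+\va\int_0^t\|\ti c\|_{H^{k+1}}^2ds\le CA\va^j+C\int_0^tE_k\,ds,
\]
where $A=1+\|\Delta c^0\|_{L^\infty_TH^2}^2$ if $k=j=2$, and $A=1$ otherwise. By \eqref{Fk} and \eqref{energy} applied to \eqref{dv}, $\|\ti v(t)\|_{H^k}^2$ obeys the same bound. Gronwall's inequality gives $E_k\le CA\va^j$.
\end{proof}

\begin{lemma}\label{lcomp}
Let $\ka=0$. Then $\Delta c^0-\Phi_x(c_0,\Theta)\Delta c_0$ belongs to $L^\infty_TV^2$, with norm at most $C$.
\end{lemma}

\begin{proof}
By \eqref{limit} and the properties of $V^2$ noted above, the function $N$ in \eqref{flow} is bounded in $L^2_TV^2$. So $\Delta\Theta=v^0-v^0(0)-\int_0^tN\,ds$ is bounded in $L^\infty_TV^2$. The same then holds for each term on the right of
\[
\Delta c^0-\Phi_x\Delta c_0=\Phi_\theta\Delta\Theta+\Phi_{xx}c_{0r}^2+2\Phi_{x\theta}c_{0r}\Theta_r+\Phi_{\theta\theta}\Theta_r^2 .\qedhere
\]
\end{proof}

\noindent\textbf{\emph{Proof of Theorem \ref{t2}.}}
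(i) Since $\beta\le C$, Lemma \ref{lmain} gives \eqref{point}. The inequality $e^{-x}\le x^{-1/2}$ with $x=\delta/\sqrt\va$ then gives \eqref{old}. At the endpoints $\pt_\nu\ti c=g-\ka\ti c$, so by \eqref{main}
\begin{equation}\label{trace}
|\pt_\nu\ti c-g|+|\pt_\nu\ti w-w^0g|\le C\sqrt\va\qquad\text{on }\{a,b\}\times[0,T].
\end{equation}
If \eqref{sc} holds, evaluate \eqref{trace} at the point $(p,t_1)$ of Lemma \ref{lg}. As $\ti w_r$ and $\ti c_r$ are continuous, this gives \eqref{layer}, and \eqref{old} gives the statement on the BL-thickness. If \eqref{sc} fails, then $g\equiv0$, so $\beta\le C\sqrt\va$. By \eqref{main}, $|\ti w_r|+|\ti c_r|\le C\sqrt\va$ everywhere, and \eqref{layer} fails.

(ii) Lemma \ref{lneu} gives \eqref{neu}. If $\Delta c_0\in V^2$, then Lemmas \ref{lcomp} and \ref{lneu} give \eqref{fast}. Conversely, assume \eqref{fast}. Then $Q=\ti wc+w^0\ti c$ is $\mathcal O(\va)$ in $V^2$, so by \eqref{dc} the functions
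\[
\int_0^T\Delta c^\va\,dt=\frac1\va\Big(\ti c(T)+\int_0^TQ\,dt\Big)
\]
are bounded in $V^2$. Their $L^2$ limit $\int_0^T\Delta c^0dt$ therefore lies in $V^2$. By Lemma \ref{lcomp}, so does $\Delta c_0\int_0^T\Phi_x(c_0,\Theta)\,dt$. The last integral is a strictly positive element of $V^2$, and hence $\Delta c_0\in V^2$.\hfill$\Box$

\end{document}
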